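\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\tP}{\widetilde\Psi}
\newcommand{\tT}{\widetilde T}
\newcommand{\tD}{\widetilde D}

\title{Exponentially Large Photon Couplings of the QCD Axion\\ in Grand Unified Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alignment and clockwork can make the photon coupling of the QCD axion very large. They are believed to be incompatible with a simple unified gauge group, which should fix $E/N=8/3$ and keep every axion on or below the QCD line. We construct a counterexample: a four-dimensional $SO(10)$ theory, with the standard embedding and only complete fermion multiplets, in which $E/N$ grows exponentially with the length of a confinement tower. No continuous global symmetry is imposed. The Peccei--Quinn symmetry emerges at an intermediate scale $v$ and does not commute with $SO(10)$. We show to all loop orders that a finite symmetry acting on $2k$ vector multiplets postpones its violation in the vacuum energy to order $v^4(v/M_{\rm GUT})^{k+1}$, with no tuning of any symmetry-violating coupling. For $k=7$ the gauge couplings unify at one loop, and $E/N$ can exceed $10^8$ while the axion keeps its standard mass and solves the strong CP problem.
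\end{abstract}

\section{Introduction}

The QCD axion removes the strong CP phase \cite{PQ}, and most experiments that look for it rely on its coupling to photons. In the normalization
\begin{equation}
{\cal L}\supset \frac{\alpha_s}{8\pi}\frac{a}{f_a}G\widetilde G+\frac{g_{a\gamma\gamma}}{4}\,aF\widetilde F ,
\end{equation}
its mass and coupling are \cite{precise}
\begin{equation}
m_a^2f_a^2=\chi\simeq(75.5\,\mathrm{MeV})^4,\qquad
g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi f_a}\left(\frac EN-1.92(4)\right).
\label{eq:std}
\end{equation}
Here $E$ and $N$ are the electromagnetic and color anomalies of the Peccei--Quinn (PQ) symmetry. Their ratio decides where the axion lies in the mass--coupling plane.

Agrawal, Fan, Reece and Wang \cite{AFRW} showed that $E/N$ can be far larger than in conventional models \cite{window}. They obtained a cubic enhancement from one hidden confining group and an exponential one from a tower of such groups. Their work built on alignment \cite{KNP}, clockwork \cite{clock} and the photophilic axion of Ref.~\cite{Farina}. These constructions give heavy quarks and heavy leptons different PQ charges, and they set unification aside.

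Later work concluded that this price must be paid. Agrawal, Nee and Reig \cite{ANR} showed that, when the Standard Model lies in a simple group with the standard embedding, anomaly matching gives $E/N=8/3$ for any axion neutral under that group. They argued that an axion charged under it becomes heavy through the unified interactions. They concluded that clockwork enhancement is unavailable, and that $g_{a\gamma\gamma}/m_a$ cannot lie far above the QCD line unless contributions to the axion mass cancel by fine tuning. Analogous bounds have been derived for orbifold, heterotic and F-theory models \cite{strings,Ftheory}, and an axion far above the line is now regarded as a way to falsify unification \cite{Ftheory}.

The exceptions known to us do not give a large anomaly ratio for the Standard Model fields. A strongly coupled massless hidden photon can raise the coupling by a factor of 10--100 \cite{Daido}. Mirror copies of the whole theory can lower the mass at fixed $E/N$ \cite{Hook}.

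Is an exponentially large $E/N$ really excluded by unification? In this article we show that it is not. For odd $k\geq5$, a gear ratio $q\in\{2,3,4\}$ and integers $1\le\ell\le n$, we construct an $SO(10)$ model with $n$ hidden confining groups and a single light axion, for which
\begin{equation}
\frac EN=2q^{\ell}+\frac23,\qquad
\delta V={\cal O}\!\left(v^4\,(v/M)^{k+1}\right).
\label{eq:main}
\end{equation}
Here $M$ is the unification scale, $v$ is the scale of PQ breaking, and $\delta V$ is the axion potential induced by all physics at or above $M$ that respects a certain finite symmetry. The enhancement is exponential, as in Ref.~\cite{AFRW}. It now occurs in a unified theory, and the PQ symmetry is accidental rather than assumed.

The anomaly matching argument of Ref.~\cite{ANR} is correct, and our axion is charged under the unified group in their sense. What fails is the expectation that such an axion must be heavy. The usual estimate of its potential is $v^6/M^2$ times loop factors (see e.g.\ Ref.~\cite{Contino}). In our model a cyclic symmetry cancels this term and the next several.

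The ingredients have separate histories. Cyclic symmetries that suppress a pseudo-Goldstone potential go back to Hill and Ross \cite{HillRoss} and were developed in Refs.~\cite{Hook,DasHook}. The jump of an anomaly coefficient as a mass ratio crosses one is discussed in Ref.~\cite{monodromic}. We split doublets from triplets with vacuum directions of the Dimopoulos--Wilczek type \cite{DW}, protected by D parity \cite{Dparity}. The tower is a variant of those in Refs.~\cite{clock,AFRW}, and accidental clockwork symmetries appear in Ref.~\cite{accidental}. What is new, as far as we know, is that these ideas can produce non-universal anomalies in a simple group, together with the all-orders bound in Eq.~\eqref{eq:main}.

We keep the two restrictions adopted in Ref.~\cite{AFRW}: no gauge Landau pole below $10^{18}\GeV$, which we check at one loop, and no tensor representation with more than two indices.

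\section{Split Anomalies from a Cyclic Symmetry}
\label{sec:split}

We begin with a schematic version of the mechanism. Take $k$ copies of a Dirac fermion, with $k\ge3$ odd, whose masses depend on two phases:
\begin{equation}
{\cal M}_j=m_Ae^{i\theta_A}+\omega^j\,m_Be^{i\theta_B},\qquad \omega=e^{2\pi i/k},\quad j\in\mathbb Z_k .
\end{equation}
Shifting $\theta_B$ by $2\pi/k$ permutes the copies. The coupling to gauge fields is set by the phase of
\begin{equation}
\det{\cal M}=m_A^k\,e^{ik\theta_A}+m_B^k\,e^{ik\theta_B}.
\end{equation}
If $\rho=m_B/m_A<1$, this phase is $k\theta_A+{\cal O}(\rho^k)$. If $\rho>1$, it is $k\theta_B+{\cal O}(\rho^{-k})$. The triplets and doublets of one unified multiplet can lie on opposite sides of $\rho=1$. Gluons then couple to $\theta_A$ and weak bosons to $\theta_B$.

The cost is a potential for $\delta=\theta_B-\theta_A$, whose shift is not a symmetry. For $\rho\ll1$, each Dirac component contributes
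\begin{equation}
-\frac1{16\pi^2}\sum_j|{\cal M}_j|^4\left(\ln\frac{|{\cal M}_j|^2}{\mu^2}-\frac32\right)
={\rm const}-\frac{m_A^4\,\rho^k\cos k\delta}{4\pi^2(k-1)(k-2)}+{\cal O}(\rho^{k+2}).
\label{eq:CW}
\end{equation}
To see this, note that the sum over $j$ keeps only harmonics divisible by $k$, and that the coefficient of $w^k$ in $(1+w)^2\ln(1+w)$ is $2/[k(k-1)(k-2)]$. The anomalies therefore differ by order $k$, while the potential is of order $\rho^k$.

Two things remain to be done. We must make $\rho\ll1$ for triplets and $\rho\gg1$ for doublets without tuning. We must also control every other operator that the unified theory generates.

\subsection{A UV Completion Based on $SO(10)$}
\label{sec:model}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|cc|}
\hline
Field & $SO(10)$ & Components lighter than $M$ & $U(1)_0$ & $U(1)_\ell$\\
\hline\hline
three families & $16$ & all & 0 & 0\\
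$\Psi_j,\tP_j$ & $10$ & $T_j,\tT_j:\ (3,1,1)_{-2/3}+(\bar3,1,1)_{2/3}$ & $-1/2$ & 0\\
 & & $D_j,\tD_j:\ (1,2,2)_0$ & 0 & $-1/2$\\
\hline\hline
$S,\ \Sigma$ (real) & $54,\ 45$ & none & -- & --\\
$h$ & $10$ & $(1,2,2)_0$ & 0 & 0\\
$\xi,\ \xi'$ & $16$ & $(1,2,1)_{-1}+(1,1,2)_{1}$ & 0 & 0\\
$A$ & $45$ & $(1,1,1)_0$ & 1 & 0\\
$B$ & $45$ & $(1,3,1)_0+(1,1,3)_0$ & 0 & 1\\
$\phi_0$ & $1$ & $(1,1,1)_0$ & 1 & 0\\
$\phi_\ell$ & $1$ & $(1,1,1)_0$ & 0 & 1\\
\hline
\end{tabular}
\caption{Left-handed fermions (top) and scalars (bottom), with $j\in\mathbb Z_k$. Scalars are complex unless stated. Components are labeled by $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The last two columns are accidental symmetries of the light fields and are not imposed. The labels $0$ and $\ell$ anticipate Section~\ref{sec:tower}.}
\label{tab:fields}
\end{table}

Table~\ref{tab:fields} lists the fields. From now on $k\geq5$ is odd. We impose only the finite group $\Gamma$ generated by
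\begin{align}
C&:\quad (\Psi_j,\tP_j)\to(\Psi_{j+1},\tP_{j+1}),\qquad (B,\phi_\ell)\to\omega\,(B,\phi_\ell),\nonumber\\
R&:\quad (A,B,\phi_0,\phi_\ell)\to e^{i\pi/k}(A,B,\phi_0,\phi_\ell),\qquad(\Psi_j,\tP_j)\to e^{-i\pi/2k}(\Psi_j,\tP_j),\nonumber\\
V_j&:\quad \Psi_j\to e^{2\pi i/3}\Psi_j,\qquad \tP_j\to e^{-2\pi i/3}\tP_j\qquad(\text{one for each }j),\nonumber\\
P_0&:\quad\phi_0\to-\phi_0,\qquad P_\ell:\quad(\phi_\ell,\xi')\to-(\phi_\ell,\xi'),\qquad Z:\quad\Sigma\to-\Sigma .
\label{eq:Gamma}
\end{align}
An $SO(10)$ instanton has two zero modes for each Weyl $10$, so $4k$ in all. Its vertex is therefore invariant under $R$. It is also invariant under $C$ and $V_j$, which act with unit determinant. Hence no instanton violates $\Gamma$.

The only renormalizable Yukawa couplings of the new fermions are
\begin{equation}
{\cal L}\supset\sum_j\tP_j\left(y_A\,A+\omega^j y_B\,B\right)\Psi_j+{\rm h.c.}
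\label{eq:yuk}
\end{equation}
Let $J_6$ be the $B-L$ generator, acting on the first six components of the vector. Let $J_4$ be the $T_{3R}$ generator, acting on the last four. Each is invertible on its own block and vanishes on the other.

At the scale $M$, the vacuum values $\langle S\rangle\propto{\rm diag}(2\cdot1_6,-3\cdot1_4)$ and $\langle\Sigma\rangle\propto J_6$ break $SO(10)$ to the left--right group of Table~\ref{tab:fields}. A discrete symmetry also survives. The $SO(10)$ element
\begin{equation}
{\rm diag}(1,-1,1,-1,1,-1;\,1,1,1,-1)
\end{equation}
reverses $J_6$ and exchanges $SU(2)_L$ with $SU(2)_R$. Its product with $Z$ leaves $\langle S\rangle$ and $\langle\Sigma\rangle$ fixed. We call this product $\cal D$. The light component of $A$ lies along $J_6$ and is odd under $\cal D$, whereas the singlet $\tD_j\cdot D_j$ is even.

At a scale $v\ll M$, the fields $\xi$ and $\xi'$ break the left--right group to the Standard Model, and
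\begin{equation}
\langle A\rangle\propto e^{i\theta_0}J_6,\qquad \langle B\rangle\propto e^{i\theta_\ell}J_4,\qquad
\langle\phi_0\rangle\propto e^{i\theta_0},\qquad\langle\phi_\ell\rangle\propto e^{i\theta_\ell}.
\label{eq:vac}
\end{equation}
Appendix~\ref{app:vac} shows that this vacuum is stable for an open set of quartic couplings.

The triplets now get a mass $m_T$ from $A$ alone, and the doublets get a mass $m_D$ from $B$ alone. The two unwanted couplings are forbidden by symmetries that hold down to $v$: the operator $B\,\tT T$ by $SU(2)_L\times SU(2)_R$, and $A\,\tD D$ by $\cal D$. They return only through dimension-six operators, so the parameter $\rho$ of the schematic model is of order $v^2/M^2$ without any adjustment.

A Dirac fermion of mass $m$ and Dynkin index $\mu$ shifts the vacuum angle by $2\mu\arg m$, where $\mu$ is the squared charge for a $U(1)$. Each $j$ supplies two Dirac triplets of charge $-1/3$ and two Dirac doublets with charges $(1,0)$. Integrating them out gives
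\begin{equation}
{\cal L}\supset\frac{\alpha_s}{8\pi}\,2k\,\theta_0\,G\widetilde G
+\frac{\alpha_{\rm em}}{8\pi}\,2k\left(\frac23\,\theta_0+2\,\theta_\ell\right)F\widetilde F .
\label{eq:anom}
\end{equation}
The common shift $\theta_0=\theta_\ell$ commutes with $SO(10)$ and has $E/N=8/3$, as anomaly matching requires. The relative shift is a symmetry only of the renormalizable theory below $M$.

Some features of the model deserve comment.
\begin{itemize}
\item The mass terms and cubic couplings of the light scalars must be adjusted to be at most of order $v$, and one Higgs doublet must be lighter still. This is the usual hierarchy problem of a non-supersymmetric theory with an intermediate scale, and we do not solve it. All of these terms preserve the $U(1)$ symmetries of Table~\ref{tab:fields}, so the adjustment cancels nothing in the axion potential.
\item The Standard Model fermions carry no PQ charge. We do not fit their masses. Higher-dimensional Yukawa operators and $\Gamma$-neutral singlet fermions can be added for that purpose without affecting the argument below.
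\item The model has monopoles, domain walls and stable heavy fermions. We assume that inflation dilutes them and that reheating does not produce them again.
\end{itemize}

\subsection{Unification and the Landau Pole Constraint}

Because the $\Psi$ fermions fill complete multiplets, they affect the differences of the inverse gauge couplings only through $m_D/m_T$. The one-loop equations, solved in Appendix~\ref{app:rg}, give
\begin{equation}
\ln\frac M{M_Z}=31.55+\frac{5k}{24}\ln\frac{m_D}{m_T},\qquad
\ln\frac Mv=9.97+\frac{11k}{24}\ln\frac{m_D}{m_T}.
\label{eq:unif}
\end{equation}
As a benchmark we take $k=7$, $m_D=0.3\,v$ and $\ln(m_D/m_T)=2.6$, so that $m_T\simeq0.02\,v$. Then
\begin{equation}
M\simeq2.0\times10^{17}\GeV,\qquad v\simeq2.3\times10^{9}\GeV,\qquad \alpha_{\rm GUT}^{-1}\simeq15 .
\label{eq:bench}
\end{equation}
This scale is safe from gauge-mediated proton decay. Above $M$ the one-loop coefficient is $-17/3$, so the unified coupling decreases and has no Landau pole at this order.

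\section{A Unified Confinement Tower}
\label{sec:tower}

We now tie $\theta_\ell$ to a large multiple of $\theta_0$. Extend the singlets to a chain $\phi_0,\dots,\phi_n$ with $1\le\ell\le n$, and add hidden groups $SU(2k)_i$ for $i=1,\dots,n$. The $i$th group has $q$ Weyl adjoints $\lambda_i$ and one Weyl adjoint $\eta_i$, with
\begin{equation}
{\cal L}\supset\sum_{i=1}^n\left(y_i\,\phi_{i-1}\lambda_i\lambda_i+y_i'\,\phi_i^*\,\eta_i\eta_i\right)+{\rm h.c.}
\end{equation}
Here $y_i$ is a nonsingular $q\times q$ matrix. The one-loop coefficient of each hidden group is $\frac{2k}3(2q-9)$, which is negative for $q\le4$. None of these fields affects the one-loop running of the visible couplings.

Let $U(1)_i$ assign charge $1$ to $\phi_i$, charge $-1/2$ to $\lambda_{i+1}$ and charge $1/2$ to $\eta_i$. For $i=0$ and $i=\ell$ it also acts as in Table~\ref{tab:fields}. Every light field is charged under at most one $U(1)_i$.

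We extend $\Gamma$ in two ways. First, we add a generator $R_i:\phi_i\to e^{i\pi/k}\phi_i$ for each $i\neq0,\ell$. Second, any generator that rotates $\phi_i$ by $e^{i\alpha}$ also rotates $\lambda_{i+1}$ by $e^{-i\alpha/2}$ and $\eta_i$ by $e^{i\alpha/2}$. A Weyl adjoint has $4k$ instanton zero modes and $\alpha$ is always a multiple of $\pi/k$, so hidden instantons also respect $\Gamma$.

Write $\langle\phi_i\rangle\propto e^{i\theta_i}$. Below the fermion masses the hidden sectors are pure Yang--Mills theories, with vacuum angles
\begin{equation}
\vartheta_i=2k\,(q\,\theta_{i-1}-\theta_i)+{\rm const}.
\end{equation}
We let them confine at a scale $\Lambda_{\rm QCD}\ll\Lambda_h\ll v$, for example $10^6\GeV$. Their vacuum energies are minimized at $\vartheta_i=0$ \cite{VW}, and they give mass to $n$ of the $n+1$ phases. The remaining direction is
\begin{equation}
\theta_i=q^i\,\frac a{F_a}+{\rm const}.
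\end{equation}
It is generated by $U(1)_{PQ}=\sum_iq^i\,U(1)_i$, which has no hidden anomaly. Substituting in Eq.~\eqref{eq:anom} gives
\begin{equation}
N=2k,\qquad \frac EN=2q^\ell+\frac23 ,
\end{equation}
which is the first half of Eq.~\eqref{eq:main}.

For simplicity, let each canonically normalized complex PQ field have a vacuum value of modulus $v$. Adding the kinetic terms of $A$, $B$ and the $\phi_i$ gives
\begin{equation}
f_a=\frac{F_a}{2k}=\frac{\sqrt2\,v}{2k}\left(1+q^{2\ell}+\sum_{i=0}^nq^{2i}\right)^{1/2}.
\label{eq:fa}
\end{equation}

\subsection{Axion Quality}
\label{sec:quality}

Since $U(1)_{PQ}$ does not commute with $SO(10)$, heavy gauge bosons violate it even in the absence of gravity. We therefore allow the theory below $M$ to contain \emph{every} operator invariant under the unbroken gauge group and the unbroken discrete symmetries. An operator of dimension $d>4$ has a coefficient of order $M^{4-d}$ or smaller, with an arbitrary phase. This includes heavy particle exchange, instantons of size $1/M$ or less, and any Planck-scale physics that respects $\Gamma$.

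\medskip\noindent\textbf{Selection rule.} \emph{Let an allowed operator of dimension $d$ have charges $c_i$ under the $U(1)_i$, not all zero. Then at least one of the following holds:}
\begin{enumerate}
\item[(a)] $d\ge2k$;
\item[(b)] \emph{$c_\ell=-c_0=p\neq0$, all other $c_i$ vanish, and $d\ge\max(6,\,2|p|+2)$.}
\end{enumerate}

To prove this, let $n_\Psi$ count the fields $T,\tT,D,\tD$ and their conjugates in the operator. Every light field has dimension at least the modulus of its charge. A $\Psi$ fermion has dimension $3/2$ and charge of modulus $1/2$. Hence
\begin{equation}
d\ \ge\ \sum_i|c_i|+n_\Psi .
\label{eq:count}
\end{equation}
Invariance under $R_i$ and $R$ makes each $c_i$ with $i\ne0,\ell$, and also $c_0+c_\ell$, a multiple of $2k$. If any of these is nonzero, Eq.~\eqref{eq:count} gives (a). Otherwise the charges have the form stated in (b).

Suppose first that $n_\Psi=0$. Then $C$ acts on the operator as a $U(1)_\ell$ rotation by $2\pi/k$. So $p$ is a multiple of $k$, and $d\ge2|p|\ge2k$, which is (a). If instead $n_\Psi>0$, the $V_j$ require $n_\Psi\ge2$, and so $d\ge2|p|+2$.

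It remains to exclude $d\le5$ when $n_\Psi\geq2$. Four fermions already have dimension six, so such an operator contains two $\Psi$ fields and no other fermion. No light boson has nonzero color triality, so the two fields are both of type $T$ or both of type $D$. Up to conjugation, the $V_j$ leave three possibilities.
\begin{itemize}
\item The bilinear is a current, such as $T_j^\dagger\bar\sigma^\mu T_j$. It is neutral and needs a derivative. This leaves room for one scalar, which cannot carry both $U(1)_0$ and $U(1)_\ell$ charge.
\item The bilinear is $\tT_jT_j$. At most two scalars must supply the charges $(1-p,\,p)$, which forces $p=1$. The operator then contains one factor of $B$ or $\phi_\ell$ and at most one neutral scalar. The neutral scalars $h,\xi,\xi'$ each have half-integer isospin under at least one $SU(2)$, while all the other factors together have integer isospin under both. So no neutral scalar appears. Of the remaining operators, $B\,\tT T$ is not gauge invariant and $\phi_\ell\,\tT T$ is odd under $P_\ell$.
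\item The bilinear is $\tD_jD_j$. The same reasoning forces $p=-1$ and leaves only $A\,\tD D$ and $\phi_0\,\tD D$. The first is odd under $\cal D$ and the second is odd under $P_0$.
\end{itemize}
This proves the rule. In particular, all $n+1$ symmetries $U(1)_i$ hold accidentally through dimension five.

\medskip\noindent\textbf{Bound on the potential.} \emph{To all orders in the loop expansion, the phase-dependent vacuum energy generated by these operators satisfies}
\begin{equation}
\delta V={\cal O}\!\left(v^4\,(v/M)^{k+1}\right),
\label{eq:bound}
\end{equation}
\emph{up to logarithms and a factor that depends on the dimensionless couplings.}

Consider any diagram with insertions of $U(1)_i$-violating operators of dimensions $d_r$, and put $s=\sum_r(d_r-4)$. All masses in the diagram are at most of order $v$, so by dimensional analysis it is of order $v^4(v/M)^s$. Insertions of higher-dimensional operators that preserve the $U(1)_i$ only suppress it further.

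If any insertion is of type (a), then $s\ge2k-4\ge k+1$, because $k\geq5$. Otherwise all insertions are of type (b), and the diagram depends on the phases through
\begin{equation}
\exp\Big[i(\theta_\ell-\theta_0)\sum_rp_r\Big].
\end{equation}
The exact symmetry $C$ makes the vacuum energy periodic under $\theta_\ell\to\theta_\ell+2\pi/k$. After summing over flavors, a phase-dependent term therefore has $\sum_rp_r$ equal to a nonzero multiple of $k$. By (b),
\begin{equation}
d_r-4\ \ge\ \max(2,\,2|p_r|-2)\ \ge\ |p_r|,
\end{equation}
and the last inequality is strict unless $|p_r|=2$. It follows that
\begin{equation}
s\ \ge\ \sum_r|p_r|\ \ge\ k .
\end{equation}
Equality would require every $p_r=\pm2$ and $\sum_rp_r=\pm k$, which is impossible for odd $k$. Since $s$ is an integer, $s\ge k+1$. This establishes Eq.~\eqref{eq:bound} and completes Eq.~\eqref{eq:main}.

\medskip
The bound is weaker than the $\rho^k\sim(v/M)^{2k}$ suggested by Eq.~\eqref{eq:CW}. The reason is that operators such as $\sum_j\omega^{2j}B^2A^*\,\tT_jT_j$ carry $p=2$ at dimension six. The selection rule includes them.

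The small ratio $m_T/v$ of the benchmark does not enhance the leading term. For $k=7$ that term has at most four insertions, and a fermion loop with four mass insertions is at most logarithmic in $m_T$.

Large PQ charges make $\delta V$ oscillate rapidly as a function of $\bar\theta=a/f_a$. Such a term can pin $\bar\theta$ near zero while changing the axion mass \cite{Higaki,AFRW}. We want the standard mass, so we bound both the slope and the curvature.

Every violating operator has $d\ge6$, and so $d\le3(d-4)$. By Eq.~\eqref{eq:count}, a term of order $(v/M)^s$ then has PQ charge at most $3s\,q^n$. At leading order each derivative with respect to $\bar\theta$ costs a factor of at most $3(k+1)q^n/2k<2q^n$. Adding $\delta V$ to the QCD potential $\frac12\chi\bar\theta^2$ gives
\begin{equation}
|\bar\theta|\lesssim q^n\kappa,\qquad \frac{|\delta m_a^2|}{m_a^2}\lesssim q^{2n}\kappa,\qquad
\kappa\equiv\frac{v^4}{\chi}\left(\frac vM\right)^{k+1}.
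\label{eq:theta}
\end{equation}
For the benchmark, $v/M\simeq1.1\times10^{-8}$ and
\begin{equation}
v^4(v/M)^8\simeq6\times10^{-27}\GeV^4,\qquad\kappa\simeq2\times10^{-22}.
\end{equation}
With $q=4$ and $n\le15$ we obtain $|\bar\theta|\lesssim2\times10^{-13}$, well below the experimental limit of $10^{-10}$. The mass is unchanged to better than one part in $10^3$.

\subsection{Small Instantons}

Visible-sector instantons larger than $1/M$ are not covered by the operator analysis. We estimate them semiclassically for the benchmark, in the manner of Ref.~\cite{NDA}. An $SU(N_c)$ instanton of size $1/\mu$ contributes roughly
\begin{equation}
\mu^4\left(\frac{2\pi}{\alpha(\mu)}\right)^{2N_c}e^{-2\pi/\alpha(\mu)}.
\end{equation}
Above the mass $m$ of the heavy fermions, their zero modes supply a further factor $(m/\mu)^{2k}$. We drop the additional suppression from Standard Model zero modes.

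The $SU(2)_{L,R}$ instantons depend on the fast phase $\theta_\ell$. Their weight scales as $\mu^{5/6}$ below $m_D$ and as $\mu^{-8/3}$ above $v$, so it peaks near these two scales. There $\alpha_2^{-1}\gtrsim36$, and the weight is below $10^{-50}\GeV^4$.

Color instantons depend on the axion only through $\bar\theta$, so the tower does not enhance their effect. Those near the heavy quark threshold could be misaligned by new CP phases. But $\alpha_3^{-1}(m_T)\simeq23$, which gives a weight below $10^{-19}\GeV^4$ and a shift $|\bar\theta|\lesssim10^{-14}$. Larger color instantons are those of an ordinary hadronic axion model.

\section{Results and Conclusions}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(\ell,n)$ & $E/N$ & $f_a$ (GeV) & $m_a$ (eV) & $g_{a\gamma\gamma}$ (GeV$^{-1}$) & $q^n\kappa$\\
\hline
$(3,7)$ & $1.3\times10^2$ & $3.9\times10^{12}$ & $1.5\times10^{-6}$ & $3.8\times10^{-14}$ & $3\times10^{-18}$\\
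$(7,7)$ & $3.3\times10^4$ & $5.4\times10^{12}$ & $1.1\times10^{-6}$ & $7.0\times10^{-12}$ & $3\times10^{-18}$\\
$(8,11)$ & $1.3\times10^5$ & $9.9\times10^{14}$ & $5.7\times10^{-9}$ & $1.5\times10^{-13}$ & $8\times10^{-16}$\\
$(13,15)$ & $1.3\times10^8$ & $2.5\times10^{17}$ & $2.2\times10^{-11}$ & $6.1\times10^{-13}$ & $2\times10^{-13}$\\
\hline
\end{tabular}
\caption{QCD axions in the $SO(10)$ benchmark of Eq.~\eqref{eq:bench} with $q=4$, from Eqs.~\eqref{eq:std} and \eqref{eq:fa}. The last column is the estimate of $|\bar\theta|$ in Eq.~\eqref{eq:theta}. No experimental exclusions have been applied.}
\label{tab:points}
\end{table}

Table~\ref{tab:points} shows sample points. The length $n$ of the tower sets the mass, and the site $\ell$ at which $B$ is attached sets the coupling. For the benchmark, up to factors below two,
\begin{equation}
m_a\simeq0.02\ {\rm eV}\times4^{-n},\qquad g_{a\gamma\gamma}\simeq10^{-11}\GeV^{-1}\times4^{\ell-n}.
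\end{equation}
One visible sector, with fixed gauge coupling unification, thus populates the region between the QCD band and $g_{a\gamma\gamma}\simeq7\times10^{-12}\GeV^{-1}$. It does so in steps of four, down to $m_a\simeq2\times10^{-11}$~eV.

The hidden groups are not responsible for evading the bound of Ref.~\cite{ANR}. If we remove the tower, the gauge group is exactly $SO(10)$ and the proofs of Section~\ref{sec:quality} apply unchanged. Then $\theta_0$ is an ordinary QCD axion, and $\theta_\ell$ is an axion-like particle $b$ with $E=4k$ and $N=0$. Its decay constant cancels in the ratio
\begin{equation}
\frac{g_{b\gamma\gamma}}{m_b}\gtrsim\frac{2\alpha_{\rm em}}{\pi}\,\frac1{\sqrt{\kappa\chi}} .
\end{equation}
For the benchmark this lies more than ten orders of magnitude above the QCD line.

The result has limits, which we now state.
\begin{itemize}
\item Equation~\eqref{eq:bound} fixes the power of $v/M$ but not its coefficient. The last row of Table~\ref{tab:points} tolerates a coefficient of a few hundred, and the other rows tolerate $10^5$ or more.
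\item The benchmark uses one-loop running. Two-loop and threshold corrections will move the scales. The free ratio $m_D/m_T$ can be used to restore $v/M$, which controls the quality.
\item We assume that gravity respects $\Gamma$. We have shown that gauge instantons do, but we have not studied its purely discrete anomalies or embedded it in string theory. The string bounds of Refs.~\cite{strings,Ftheory} concern other constructions and are not contradicted.
\item The longest towers contain about $2\times10^4$ fields, which may lower the gravitational cutoff to $M$ or somewhat below.
\end{itemize}

We conclude that a simple unified gauge group in four dimensions does not bound $g_{a\gamma\gamma}/m_a$ by its value on the QCD line. The large photon couplings proposed in Ref.~\cite{AFRW} are compatible with $SO(10)$ and with an accidental PQ symmetry of high quality. An axion discovered far above the line would exclude the simplest unified axion models, but it would not exclude unification.

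\appendix

\section{Stability of the Vacuum}
\label{app:vac}

We exhibit potentials that are sums of squares and whose Hessians vanish only along symmetry orbits. Such a minimum, and its unbroken symmetry, persist under small invariant changes of the couplings. Positive coefficients in front of the terms, and the normalizations of the fields, are left implicit.

At the high scale, with $s_0\sim M$, take
\begin{equation}
W=\|(S-2s_0)(S+3s_0)\|^2+\|\Sigma^2+s_0(S+3s_0)\|^2+\|(S-2s_0)\Sigma\|^2 .
\end{equation}
This is renormalizable and even in $\Sigma$. The first term and ${\rm Tr}\,S=0$ force six eigenvalues $2s_0$ and four eigenvalues $-3s_0$. The third confines $\Sigma$ to the six-dimensional block. The second makes it proportional to a complex structure on that block, which is $J_6$ up to a gauge transformation.

At linear order the same terms lift all fluctuations except two kinds. These are rotations that mix the blocks, and fluctuations of $\Sigma$ within its block that anticommute with $J_6$. Both are gauge directions.

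The light components in Table~\ref{tab:fields} are selected by the invariants
\begin{equation}
\|\Sigma\|^2\|A\|^2-|{\rm Tr}\,\Sigma A|^2,\quad \|(S+3s_0)B\|^2,\quad |(S+3s_0)h|^2,\quad -|\Sigma\xi|^2,\quad-|\Sigma\xi'|^2 .
\end{equation}
In the last two, $\Sigma$ acts in the spinor representation as a multiple of $B-L$. In each multiplet the listed components are then the lightest, and one mass parameter brings them down to $v$.

Below $M$, write $\xi=(\xi_L,\xi_R)$ and similarly for $\xi'$. Write $B={\rm diag}(B_L,B_R)$, where $B_{L,R}$ are traceless $2\times2$ matrices, and treat $A$ as a complex number. Take
\begin{align}
U={}&(|A|^2-v^2)^2+|A^2-\phi_0^2|^2+\sum_{i\geq1}(|\phi_i|^2-v^2)^2\nonumber\\
&+(\xi^\dagger\xi-v^2)^2+|\xi_L|^2|\xi_R|^2+\|\xi\xi^\dagger-\xi'\xi'^\dagger\|^2+({\rm Im}\,\xi^\dagger\xi')^2\nonumber\\
&+\|B_L\|^2|\xi_R|^2+\|B_R\|^2|\xi_L|^2+|B\xi-\phi_\ell\xi'|^2+|B^\dagger\xi-\phi_\ell^*\xi'|^2 .
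\end{align}
The first line fixes $|\phi_i|=v$ and $\phi_0=\pm A$. The second gives $\xi_L=0$, $\xi_R=(0,v)$ and $\xi'=\pm\xi$, up to gauge transformations and $\cal D$. The third gives $B_L=0$ and makes $\xi_R$ an eigenvector of both $B_R$ and $B_R^\dagger$. Since $B_R$ is traceless, $B_R=\mp\phi_\ell\,\sigma_3$.

This is the vacuum of Eq.~\eqref{eq:vac}, and it preserves hypercharge. Taken in the same order, the linearized conditions fix every fluctuation except the gauge directions and the $n+1$ phases $\theta_i$. The bidoublet $h$ has no vacuum value at this stage.

Every term of $U$ is the restriction of a renormalizable $SO(10)\times\Gamma$ invariant. This is immediate except in two cases. The term $|\xi_L|^2|\xi_R|^2$ is the squared norm of the $10$ contained in $\xi\xi$. The first two terms of the last line equal
\begin{equation}
\|B\|^2|\xi|^2-|B\xi|^2-|B^\dagger\xi|^2 ,
\end{equation}
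because $XX^\dagger+X^\dagger X=({\rm Tr}\,X^\dagger X)\,1$ for any traceless $2\times2$ matrix $X$. Exchange of heavy scalars changes the quartics at second order in the couplings between light and heavy fields. It is a small perturbation when those couplings are moderately small.

\section{One-loop RG Equations}
\label{app:rg}

We use $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$, with hypercharge in the unified normalization and
\begin{equation}
\alpha_{1,2,3}^{-1}(M_Z)=(59.0,\ 29.6,\ 8.5).
\end{equation}
The intermediate scalars and gauge bosons are placed at $v$. Without the $\Psi$ fermions, the coefficients below $v$ are $(41/10,-19/6,-7)$. Above $v$ they are
\begin{equation}
b_3=-7,\qquad b_L=b_R=-\frac{22}3+4+\frac13(1+1+2)=-2,\qquad b_X=4+1=5 .
\end{equation}
Here $X=\sqrt{3/8}\,(B-L)$, and the three scalar terms in $b_{L,R}$ come from $h$, from $\xi$ and $\xi'$, and from $B$. Since $\alpha_1^{-1}=\frac35\alpha_R^{-1}+\frac25\alpha_X^{-1}$, the effective hypercharge coefficient above $v$ is $4/5$.

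With $\beta=4k/3$, the triplets add $\beta(2/5,0,1)$ and the doublets add $\beta(3/5,1,0)$. Define $L=\ln(M/M_Z)$, $x=\ln(M/v)$ and $t_{T,D}=\ln(M/m_{T,D})$. Unification requires
\begin{align}
\frac{2\pi}{\alpha_{\rm GUT}}&=2\pi(59.0)-\frac{41}{10}L+\frac{33}{10}x-\frac\beta5(2t_T+3t_D)\nonumber\\
&=2\pi(29.6)+\frac{19}6L-\frac76x-\beta t_D\nonumber\\
&=2\pi(8.5)+7L-\beta t_T .
\end{align}
With $u=t_T-t_D=\ln(m_D/m_T)$, the differences of these equations are
\begin{equation}
109L-67x=2770.9-6\beta u,\qquad 23L+7x=795.5+6\beta u .
\end{equation}
Their solution is Eq.~\eqref{eq:unif}. The benchmark has $L=35.34$, $x=18.31$, $t_D=19.51$ and $t_T=22.11$, and each of the three lines equals $94.4$.

Above $M$, the Dynkin indices of the $10$, $16$, $45$ and $54$ are $1$, $2$, $8$ and $12$. Therefore
\begin{equation}
b_{SO(10)}=-\frac{88}3+\frac23(6+2k)+\frac16(8+12)+\frac13(1+4+16)=\frac{4k-45}{3},
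\end{equation}
which is $-17/3$ for $k=7$.

\end{document}
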